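\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\la}{\lessapprox}
\newcommand{\pd}{\partial}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\bc}{\mathbf c}
\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Quasilinear waves with H\"older and Fourier--Lebesgue data]{On the quasilinear wave equation with H\"older and Fourier--Lebesgue data in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L72, 35B44, 35R25}

\begin{abstract}
We study the scalar equation
$$\Box u+h(u)D^2u=(Du)^2,\qquad D=\tfrac12(\pd_t-\pd_{x_3}),$$
in three space dimensions, where $h(u)=u^2$ near $u=0$. The theorem of Smith and Tataru and Sobolev embeddings give local solutions for data in $C^s$, $s>2$, and in the Fourier--Lebesgue spaces $\widehat H^r_s$, $1\le r\le2$, $s>\frac12+\frac3r$. We prove that both exponents are sharp: below them, arbitrarily small smooth data lead to blow-up in arbitrarily short time. For $h=0$ the spaces $\widehat H^r_s$ are known to close the half-derivative gap between local well-posedness and scaling. A cubic quasilinear term thus removes this gain entirely.
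\end{abstract}

\keywords{Quasilinear wave equation -- Cauchy problem -- ill-posedness -- H\"older spaces -- Fourier--Lebesgue spaces}

\maketitle

\section{Introduction and main results}

The subject of this paper is the Cauchy problem
\begin{equation}\label{CP}
\Box u+h(u)D^2u=(Du)^2,\qquad u(0)=u_0,\ \ u_t(0)=u_1
\end{equation}
in $\R^3$, where $\Box=\pd_t^2-\Delta$, $D=\frac12(\pd_t-\pd_{x_3})$, and $h(u)=u^2$ for small $u$. It belongs to the class
\begin{equation}\label{class}
g^{ij}(u)\pd_i\pd_ju=q^{ij}(u)\pd_iu\,\pd_ju .
\end{equation}
On the Sobolev scale this class is well understood. Local well-posedness (LWP) in $H^s\times H^{s-1}$ for $s>2$ is due to Ponce and Sideris \cite{PS} for constant $g$ and to Smith and Tataru \cite{ST} in general; see \cite{QW} for another proof. Lindblad \cite{L93,L96,L98} showed that $s>2$ cannot be relaxed, although the scaling exponent is $\frac32$.

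Lindblad's data, and later examples such as \cite{ACY}, are strongly concentrated: the basic obstruction is a wave packet with $|\pd u|\sim1$ travelling along one light ray. One may hope to recover the missing half derivative in a norm that penalizes concentration. For semilinear equations Gr\"unrock \cite{G} achieved this in the spaces with norm
$$\|f\|_{\widehat H^r_s}=\|\langle\xi\rangle^s\widehat f\|_{L^{r'}},\qquad \tfrac1r+\tfrac1{r'}=1 .$$
He proved LWP for $1<r\le2$ and $s>1+\frac2r$, which approaches the scaling line $s=\frac3r$ as $r\to1$. For two dimensions see \cite{GT}. Gains are also known for semilinear equations with random data \cite{B} and for quasilinear equations with radial data \cite{CW}. For \eqref{class} without symmetry, the embedding into $H^{2+}_{loc}$ yields local solutions for data in $\widehat H^r_s$, $s>\frac12+\frac3r$, and in $C^s$, $s>2$. Lindblad's packet is small in these spaces only for $s<1+\frac2r$ and $s<1$, respectively. As far as we know, the ranges in between have remained open.

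We show that the embedding is optimal in both scales: \emph{\eqref{CP} is ill-posed in $C^s$ for every $s<2$, and in $\widehat H^r_s$ for every $s<\frac12+\frac3r$.} Since our data have compact support, the threshold is also $s=2$ in all the spaces $W^{s,p}$, $2\le p\le\infty$. So the exponent of Smith and Tataru is not an effect of concentrated data. Like Lindblad's, this is a counterexample to a theorem for the whole class \eqref{class}. We make no claim about equations with a null structure, or about the endpoints.

The proof lets the equation produce the packet. A wave of frequency about $\lambda$, small in $C^s$, focuses on a light ray. There it changes the metric enough to act as a sequence of lens arrays on waves of a much higher frequency $\nu$. Traced backwards through the arrays, a packet is first magnified and then cut into almost $\nu$ wave fronts. These are essentially disjoint and fill most of the available volume, up to powers of $\lambda$. Its $C^2$-norm is then no larger than its $H^2$-norm, again up to powers of $\lambda$. Forwards in time the fronts reassemble, and the packet blows up.

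Several ingredients have predecessors. Prescribed metrics below $C^2$ were used to concentrate linear waves in \cite{SS,ST2}; here the metric has to be generated by the solution. Splitting a wave into many Lagrangian pieces along a hyperbolic flow is familiar from \cite{AN}. Our count of overlaps follows C\'ordoba \cite{C}. The use of \cite{ST} on short rescaled intervals is as in \cite{AIT}. The final step combines John's use of positivity \cite{J} with the test function method \cite{MP}.

\section{General arguments, function spaces, and precise statement of results}

We write $x=(x',x_3)$, $y=t-x_3$ and $z=\frac12(t+x_3)$. In the coordinates $(z,y,x')$ we have $D=\pd_y$ and $\Box=2\pd_z\pd_y-\Delta'$. Further $u[t]=(u(t),u_t(t))$, $\pd^l$ stands for the space-time derivatives of order $l$, and
$$P_u=\Box+h(u)D^2 .$$
Throughout, $h\in C_0^\infty(\R)$ equals $u^2$ near $0$ and satisfies $|h|+|h'|\le c_0$, where $c_0$ is a small absolute constant. Then \eqref{CP} is uniformly hyperbolic, with speeds less than $2$. The difference of a $C^2$-solution and a smooth solution $\tilde u$ solves a homogeneous linear equation with principal part $P_{\tilde u}$. So the two agree in every domain of determinacy of $P_{\tilde u}$ on whose base their data agree.

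\begin{theorem}\label{holder}
Let $1<s<2$ and $T>0$. There are $u_0,u_1\in C_0^\infty(\{|x|<T\})$, with $\|u_0\|_{C^s}+\|u_1\|_{C^{s-1}}$ arbitrarily small, such that \eqref{CP} has no $C^2$-solution on $[0,T]\times\R^3$.
\end{theorem}

\begin{theorem}\label{FL}
Let $1\le r\le2$ and $s<\frac12+\frac3r$. Then the same is true with $\widehat H^r_s\times\widehat H^r_{s-1}$ in place of $C^s\times C^{s-1}$.
\end{theorem}

Take such data with $T_k=4^{-k}/100$ and norm at most $2^{-k}$ at regularity $2-\frac1k$ (respectively $\frac12+\frac3r-\frac1k$), center them at points with $|x_k|=4^{-k}$, and add them up. Finite speed of propagation gives the following.

\begin{kor}
There are compactly supported data in $\bigcap_{s<2}C^s\times C^{s-1}$, smooth away from the origin, such that for no $T>0$ does \eqref{CP} have a $C^2$-solution in $\{0\le t\le T,\ |x|>2t\}$. The same holds in $\bigcap_{s<1/2+3/r}\widehat H^r_s\times\widehat H^r_{s-1}$.
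\end{kor}

By the scaling $u\mapsto u(T\,\cdot)$ we may take $T=1$. Since $\widehat H^1_{s'}\subset\widehat H^r_s$ for $s'>s+\frac3{r'}$, two cases remain:
$$\text{(H)}\ \ \X=C^s\times C^{s-1},\ 1<s<2;\qquad\quad \text{(F)}\ \ \X=\widehat H^1_s\times\widehat H^1_{s-1},\ 3<s<\tfrac72 .$$

Besides the classical Strichartz estimates \cite{KT} we use one result from the literature, \cite[Definition 1.1 and Theorem 1.2]{ST}. It applies to \eqref{CP} after division by $1+h(u)/4$.

\smallskip
\noindent(ST) \emph{Let $\delta>0$ and $\sigma=2+\delta$. For data in a bounded subset of $H^\sigma\times H^{\sigma-1}$ the solution $u$ exists on a fixed interval around $0$. For each $t_0$ in this interval, solutions of $P_uv=0$ satisfy, uniformly,}
$$\|v\|_{L^2L^\infty}\ls\|v[t_0]\|_{H^{1+\delta}\times H^\delta},\qquad \|\pd v\|_{L^2L^\infty}\ls\|v[t_0]\|_{H^{2+\delta}\times H^{1+\delta}}.$$

All scales will be powers of one parameter $N\to\infty$:
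$$L=N^A,\qquad \lambda=N^{A+B},\qquad \nu=\lambda^2N^{2J}.$$
Here $B$ is a large absolute integer, the integer $A$ is large depending on $s$ and $B$, and the integer $J$ is large depending on $s$ and $A$. Then $\delta$ is fixed so that $(N\nu)^\delta\le N^{1/100}$. The letter $C$ denotes absolute constants. The constants in $\ls$ and $O(\cdot)$ are independent of $N$. We write $f\la g$ if $f\ls N^Mg$ with $M$ depending only on $B$. Such factors are absorbed by any negative power of $L$ that occurs, and powers of $\lambda$ are absorbed by negative powers of $\nu$. \emph{Negligible} means $O(N^{-M})$ for all $M$. For $\Lambda\ge1$ let
$$\|f\|_\Lambda=\Lambda\|f\|_{L^2}+\Lambda^{-1}\|\nabla^2f\|_{L^2},\qquad\text{so that}\quad \Lambda\|f\|_{H^\delta}+\|f\|_{H^{1+\delta}}\ls\Lambda^\delta\|f\|_\Lambda .$$
Fix nonzero, nonnegative functions $F\in C_0^\infty((0,1))$ and $b_0\in C_0^\infty(\{|x'|<\frac18\})$, and put $b=b_0^4$. The packet we aim at is
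$$\psi_*=\nu^{-1}b(\nu^{1/2}x')F(\nu y).$$
The key result says that $\psi_*$ can be reached from data that are small in $\X$, on a background whose data are also small in $\X$.

\begin{theorem}\label{key}
For large $N$ there are $\tau\sim N^{-B}$, smooth solutions $\phi,\phi'$ of the equation in \eqref{CP} on $[-\tau,1]$, a smooth function $\psi$ on $I=[-\tau,\frac12N^{-B}]$, and smooth functions $v_0$, $v_1=-\pd_3v_0$, all supported in $|x|\le3$, with the following properties.
\begin{enumerate}[(i)]
\item $\phi[-\tau]$ and $(v_0,v_1)$ are supported in $|x|\le o(1)$ and are $o(1)$ in $\X$. Moreover $\|\nabla v_0\|_\nu\ls1$.
\item $\|D\phi\|_{L^1L^\infty}\ls N^{-2}$, $\|\phi[t]\|_{H^\sigma\times H^{\sigma-1}}\le N^{C+B/2}$, and for $0\le l\le5$
$$\|\pd^l\phi\|_{L^2L^\infty}+\|\pd^{l+1}\phi\|_{L^\infty L^2}\la\lambda^{l-1}.$$
The last bound holds for $\phi'$ with an extra factor $L^{-1/4}$, and $\phi'=\phi$ where $t\ge-1/\lambda$ and $y\le1/\lambda$.
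\item $\|P_\phi\psi\|_{L^1(I,L^2)}+\|\pd\psi(-\tau)-(v_1,\nabla v_0)\|_{L^2}+\|\pd(\psi-\psi_*)(0)\|_{L^2}\ls N^{-1/4}\nu^{-1}$.
\item For $0\le z\le1$ there are smooth solutions $\Sigma(z,x')$ and $q(z,x')$ of
$$2\Sigma_z+|\nabla\Sigma|^2=H:=h(\phi)|_{y=\Sigma},\qquad q_z+\nabla\Sigma\cdot\nabla q=0,$$
with $\Sigma=0$, $q=x'$ at $z=0$, such that $\lambda\Sigma$, $\Sigma_z$, $\nabla\Sigma$, $\nabla^2\Sigma$, $\nabla q-\mathrm{Id}$ and $\lambda^{-1}\nabla^2q$ are uniformly $o(1)$. For $z\ge0$,
$$\psi=(1+o(1))\,\nu^{-1}b(\nu^{1/2}q)F(\alpha),\qquad \alpha:=\nu(y-\Sigma).$$
\end{enumerate}
\end{theorem}

We first deduce Theorems \ref{holder} and \ref{FL} from it.

\subsection{Stability}

Perturbations of a solution $\bar\phi$ on an interval $I'$ are needed in two situations:
\begin{align*}
&\text{(a)}\quad \bar\phi=\phi,&&I'=I,&&\Lambda=\nu,&&\eta=1,&&R=N^{C+B/2};\\
&\text{(b)}\quad \bar\phi=\phi',&&I'=[0,1],&&\Lambda=N^{1/8}\nu,&&\eta=N^{-1/8},&&R=1 .
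\end{align*}
In both, $\|\bar\phi[t]\|_{H^\sigma\times H^{\sigma-1}}\le R$ and $\|D\bar\phi\|_{L^1L^\infty}\ls N^{-2}$ by (ii).

\begin{lemma}\label{stab}
Let $v$ have smooth data supported in $|x|\le3$, with $\|\pd v\|_\Lambda\ls\eta$, at the left endpoint of $I'$. Then the solution $u=\bar\phi+v$ exists and is smooth on $I'$, and $\sup_{I'}\|\pd v\|_\Lambda\ls\eta$. Moreover,
$$\text{in (a):}\ \ \nu\|P_\phi v\|_{L^1L^2}\ls N^{-2};\qquad\text{in (b):}\ \ \|\pd v\|_{L^2L^\infty}+\nu\|v\|_{L^2L^\infty}=o(1).$$
\end{lemma}

\begin{proof}
By continuity we may assume $\|\pd v\|_{L^1L^\infty}\le1$ and $\|\pd v(t)\|_\Lambda\le N^{1/200}\eta$. Then $\|v\|_{L^\infty}\ls N\Lambda^{-1/2}$, so $h(u)=u^2$, and $\|u[t]\|_{H^\sigma\times H^{\sigma-1}}\le2R$. We have
$$P_uv=G:=(Dv)^2+2D\bar\phi\,Dv-v(2\bar\phi+v)D^2\bar\phi ,$$
and we claim that
\begin{equation}\label{Gest}
\|G\|_\Lambda\ls(\|\pd v\|_{L^\infty}+g(t))\|\pd v\|_\Lambda,\qquad \textstyle\int g\,dt\ls N^{-2}.
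\end{equation}
For the first term use $\|\nabla\pd v\|_{L^4}^2\ls\|\pd v\|_{L^\infty}\|\nabla^2\pd v\|_{L^2}$. The second contributes $\|D\bar\phi\|_{L^\infty}$ to $g$. The $L^2$-norm of the third is at most $\|v\|_{L^6}\|2\bar\phi+v\|_{L^\infty}\|D^2\bar\phi\|_{L^3}$. Since $\|D^2\bar\phi\|_{L^3}\la\lambda^{1/2}$, this contributes $\la\lambda^{-1/2}$ to $\int g$. All other terms coming from $\nabla^2$ gain $\Lambda^{-1}$ at the cost of a power of $\lambda$.

After division by $1+h(u)/4$, the coefficient and commutator terms in the energy estimates for $v$ and $\nabla^2v$ obey \eqref{Gest} for the same reasons, because $\|\pd h(\bar\phi)\|_{L^1L^\infty}\la\lambda^{-1}$. Gronwall's inequality gives
$$\sup\|\pd v\|_\Lambda+\textstyle\int\|G\|_\Lambda\,dt\ls\eta .$$

Since $\|u[t]\|_{H^1\times L^2}\la\lambda^{-1}$, the rescaled solution $u(R^{-2}\cdot)$ is bounded in $H^\sigma\times H^{\sigma-1}$. So (ST) and Duhamel's formula apply on intervals of length $\sim R^{-2}$. On each of them they give $\|\pd v\|_{L^2L^\infty}\ls\Lambda^\delta\eta$ and $\|v\|_{L^2L^\infty}\ls R^2\Lambda^{\delta-1}\eta$; here $\|v\|_{L^2}\ls\|\nabla v\|_{L^2}$ by the support condition. Summing squares,
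$$\|\pd v\|_{L^2L^\infty}+R^{-2}\Lambda\|v\|_{L^2L^\infty}\ls(1+R|I'|^{1/2})N^{1/100}\eta .$$
In case (b) the right side is $o(1)$. In case (a) it is $O(N^{C+1})$, so that $\|\pd v\|_{L^1L^\infty}\ls N^{C+1-B/2}\le N^{-2}$. This closes the continuity argument. In case (a), finally, $P_\phi v=G-v(2\phi+v)D^2v$. By \eqref{Gest}, $\nu\|G\|_{L^1L^2}\ls N^{-2}$, and
$$\nu\|v\|_{L^2L^\infty}\|2\phi+v\|_{L^2L^\infty}\|D^2v\|_{L^\infty L^2}\la\lambda^{-1}.\qedhere$$
\end{proof}

\subsection{Blow-up}

Let $K$ be a large constant and prescribe
$$u[-\tau]=\phi[-\tau]+K(v_0,v_1).$$
By (i) it suffices to show that no $C^2$-solution exists on $[-\tau,\frac34]$. Suppose that $u$ is one. On $I$ it is the solution $\phi+v$ of Lemma \ref{stab}(a). The energy estimate for $P_\phi$ and (iii) give
\begin{equation}\label{close}
\nu\sup_I\|\pd(v-K\psi)\|_{L^2}\ls N^{-1/4}.
\end{equation}

\emph{The region ahead of the packet.} For $e=v-K\psi_*$ we have $\nu\|\pd e(0)\|_{L^2}\ls N^{-1/4}$ and $\|\pd e(0)\|_\nu\ls1$. Hence $\|\pd e(0)\|_\Lambda\ls N^{-1/8}$ for $\Lambda=N^{1/8}\nu$. Let $u'$ be the solution with $u'[0]=\phi'[0]+e[0]$ given by Lemma \ref{stab}(b). Then $u'[0]=u[0]$ for $y\le0$. By (ii), $|\pd h(\phi')|\la L^{-1/2}$, so $h(\phi')-H=o(1/\nu)$ for $|\alpha|\le3$. Thus there is a continuous function $m(t)$ with
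\begin{equation}\label{front}
|h(u')-H|\le m(t)\ \text{ for }|\alpha|\le3,\qquad \nu\|m\|_{L^2}+\|\pd u'\|_{L^2L^\infty}=o(1).
\end{equation}
Consider the surface $y-\Sigma+\int_0^tm=-\frac1{2\nu}$. By (iv), the symbol of $P_{u'}$ at its conormal is at least $h(u')-H+(2-o(1))m\ge0$. So the surface is spacelike or characteristic, and it meets $t=0$ in $y<0$. We conclude that $u=u'$ for $\alpha\le-1$, $t\ge0$.

\emph{A test function.} Choose $\rho\in C^3$ supported in $[-3,2]$ with $\rho(\alpha)=(2-\alpha)^4$ on $[-2,2]$. Choose a smooth $\gamma\ge0$ with $\gamma=1$ for $z\le\frac14$ and $\gamma=0$ for $z\ge\frac12$. Put
$$\Theta=\nu\rho(\alpha)\chi,\qquad \chi=\gamma(z)^4\,b(\nu^{1/2}q),\qquad \Phi=-D\Theta .$$
Then $\Phi=4\nu^2(2-\alpha)_+^3\chi\ge0$ for $\alpha\ge-2$, and every time slice of the support has volume at most $C\nu^{-2}$. With $P_H=\Box+HD^2$, the equations in (iv) give
$$P_H\Theta=\nu^2\rho'(\alpha)\big(8\gamma^3\gamma'b(\nu^{1/2}q)+\chi\Delta'\Sigma\big)-\nu\rho(\alpha)\Delta'\chi .$$
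So $|P_H\Theta|\le C\nu^2$ everywhere, and $|P_H\Theta|^2\le C\nu^2\Phi$ for $\alpha\ge-2$.

For $p=Du$ the equation reads $2p_z-\Delta'u+D(h(u)p)=(1+h'(u))p^2$. We multiply by $\Phi$ and integrate over $z\ge z_*$, where $z_*\in[\frac14N^{-B},\frac13N^{-B}]$. Since $H$ does not depend on $y$, the result is
\begin{equation}\label{test}
2\int_{z=z_*}p\,\Phi+\int(1+h'(u))p^2\Phi=\int p\,P_H\Theta-\int(h(u)-H)\,p\,D\Phi .
\end{equation}
Put $V=\nu(h(u)-H)$. By \eqref{front}, $\nu^2\int(p^2+V^2)=o(1)$ over the part of the support where $\alpha\le-1$. So the region $\alpha\le-2$ contributes $o(1)$ to the three space-time integrals in \eqref{test}.

Let $Q=\int_{\alpha\ge-2}p^2\Phi$. The region $\alpha\ge-2$ contributes at most $CQ^{1/2}$ to the first term on the right. For the second we use $\pd_\alpha V=h'(u)p$ and Hardy's inequality
$$\int_{-2}^2(2-\alpha)V^2d\alpha\le C\int_{-2}^2(2-\alpha)^3(\pd_\alpha V)^2d\alpha+C\int_{-2}^{-1}V^2d\alpha .$$
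As $|D\Phi|\le C\nu^3(2-\alpha)^2\chi$, the Cauchy--Schwarz inequality bounds this contribution by $CQ^{1/2}(c_0^2Q+o(1))^{1/2}$. For small $c_0$ the terms with $Q$ are absorbed on the left, and
\begin{equation}\label{upper}
\int_{z=z_*}p\,\Phi\le C+o(1),
\end{equation}
with $C$ independent of $K$.

On the other hand $p=D\phi+D(v-K\psi)+KD\psi$. The first term contributes $\int_{z=z_*}D^2\phi\,\Theta=O(\lambda^2/\nu)$ to \eqref{upper}. By \eqref{close} and Fubini's theorem we can choose $z_*$ so that the second contributes $o(1)$. By (iv) the third contributes
$$K\int_{z=z_*}\psi\,D^2\Theta=K\Big(\int b^2\int F\rho''+o(1)\Big),$$
and $\int F\rho''>0$. For large $K$ this contradicts \eqref{upper}. Theorems \ref{holder} and \ref{FL} follow.

\section{Proof of the key theorem}

We put $w=N^{-J}$, $\omega=N^{2J+B}$ and $\kappa=N^{-1/2}$, so that $\nu=L\lambda\omega=\lambda^2w^{-2}$. The number $n$ of lens arrays and their thickness $d$ are
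$$\text{(H)}\quad n=2J,\ \ d=LN^{-3};\qquad\qquad\text{(F)}\quad n=J,\ \ d=2 .$$
We take $\tau=(n-\frac12)N^{-B}$. Derivatives are needed only up to a fixed absolute order, on which the exponents $C$ may depend.

\subsection{The lenses}

We look for $\phi=\varphi(\lambda\,\cdot)$. In this subsection $t,x,y,z$ are the variables of $\varphi$.

Choose an even, real $W\in C_0^\infty(\{|x'|\le2N^2\})$ with $|\nabla^lW|\ls\kappa^{-l}$ and
\begin{equation}\label{W}
W(x')^2=1+|x'-c|^2\quad\text{for }|x'-c|_\infty\le\tfrac12-\kappa,\ \ c\in\Z^2,\ |c|\le N^2 .
\end{equation}
Let $\widetilde W$ be a smooth radial truncation of $W$ to frequencies $|\xi'|\le N$. The difference $W-\widetilde W$ is negligible. Let $\beta$ be a real Schwartz function with $\int\beta^2=1$ and $\operatorname{supp}\widehat\beta\subset[-1,1]$. Set
$$\ell(z)=\beta(z/d)\cos(N^{10}z),\qquad \epsilon^2=\frac{2N}{Ld},\qquad z_j=L(j+N^{-2}),$$
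and $\varphi^0=\sum_{j=0}^{n-1}\varphi^0_j$ with
$$\varphi^0_j=\frac{\epsilon}{2\pi}\int e^{i\zeta(z+z_j)}\,\widehat\ell(\zeta)\,\big(e^{-iy\Delta'/2\zeta}\widetilde W\big)(x')\,d\zeta .$$
This is a real free wave, even in $x'$, which equals $\epsilon\,\ell(z+z_j)\widetilde W(x')$ on $y=0$. Note that $\|\widehat\ell\|_{L^1}\ls1$ and that $|\zeta|\sim N^{10}$ on the support of $\widehat\ell$. The dispersive estimate for the planar Schr\"odinger group, and integration by parts in $\zeta$ and in $\xi'$, give for every $M$
\begin{equation}\label{point}
|\pd^l\varphi^0_j|\ls N^C\epsilon\cdot\begin{cases}(1+|y|)^{-1}&\text{everywhere},\\ (1+|z+z_j|/d)^{-M}&\text{if }|z+z_j|\ge|y|/4,\\ (|x'|/N^2)^{-M}&\text{if }|x'|\ge N^2(N+|y|).\end{cases}
\end{equation}
Let $\mu(t)$ be the supremum of $\varphi^0(t)$ and its derivatives. Since $t=z+y/2$, we get
\begin{equation}\label{mu}
\mu(t)\ls N^C\epsilon\sum_j\Big(\frac1{1+|t+z_j|}+\Big(1+\frac{|t+z_j|}d\Big)^{-M}\Big).
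\end{equation}
On $|t|\le2\lambda$ this yields $\|\mu\|_{L^2}\la L^{-1/2}$ and $\|\mu\|_{L^1}\la\epsilon d\la1$. Also $|\pd^l\varphi^0|\la\epsilon(1+|y|+|x'|)^{-1}$, so $\|\pd^l\varphi^0(t)\|_{L^4}\la\epsilon$.

The frequency dual to $x_3$ is $\xi_3=\frac\zeta2-\frac{|\xi'|^2}{2\zeta}$, and $\pd\xi_3/\pd\zeta\sim1$. Hence the spatial Fourier transform of $\varphi^0$ is supported in $|\xi|\ls N^{10}$, and
\begin{equation}\label{four}
\|\pd^l\varphi^0(t)\|_{L^2}\ls N^C\epsilon d^{1/2}\ls N^CL^{-1/2},\qquad |\widehat{\pd^l\varphi^0}(t,\xi)|\ls N^C\epsilon d .
\end{equation}
The symbol of $D$ is $i|\xi'|^2/2\zeta=O(N^{-8})$, and the Fourier transform of $\widetilde W$ has $L^1$-norm $O(N^3)$. Thus $|D\varphi^0|\ls\epsilon N^{-5}$. Using this for $|t+z_j|\le Nd$ and \eqref{mu} otherwise, we find
\begin{equation}\label{Dphi}
\int_{|t|\le2\lambda}\|D\varphi^0\|_{L^\infty}dt\ls N^{-2}.
\end{equation}

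\begin{lemma}\label{back}
Let $\varphi^0$ be as above, or zero. Let $\varphi$ have $C_0^\infty$-data at a time $|t_0|\le\lambda$ with $\|\pd(\varphi-\varphi^0)(t_0)\|_{H^{30}}\la L^{-3/4}$. Then the solution $\varphi$ exists for $|t|\le2\lambda$, and $\varphi^1=\varphi-\varphi^0$ satisfies
$$\|\pd\varphi^1\|_{L^\infty H^{30}}+\sum_{l\le20}\big(\|\pd^{l+1}\varphi^1\|_{L^\infty L^2}+\|\pd^l\varphi^1\|_{L^2L^\infty}\big)\la L^{-3/4}.$$
\end{lemma}

\begin{proof}
We may use the flat $L^2L^\infty$ Strichartz estimate: it follows from the $L^pL^\infty$ estimates, $p>2$, at the cost of a factor $\lambda^{1/2-1/p}\le N$. Higher time derivatives are recovered from the equations.

Let $\Box\varphi^2=(D\varphi^0)^2$ with zero data at $t_0$. In case (F) the source and its derivatives are $\la\|\mu\|_{L^1}L^{-1/2}\la L^{-1}$ in $L^1L^2$. In case (H) we have $\epsilon\la L^{-1}$. So in the dual Strichartz space $L^{4/3}_{t,x}$ they are bounded by products of $L^2_{t,x}$- and $L^4_{t,x}$-norms, which are $\la\epsilon L^{1/4}\la L^{-3/4}$. In both cases $\varphi^2$ obeys the claimed bounds, with any fixed number of further derivatives.

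The remainder $\varphi^3=\varphi^1-\varphi^2$ solves
$$P_\varphi\varphi^3=2D\varphi^0D\varphi^1+(D\varphi^1)^2-h(\varphi)D^2(\varphi^0+\varphi^2).$$
Assume by continuity that the left side in the lemma is at most $L^{-2/3}$. Then $\|D\varphi^1\|_{L^1L^\infty}\le1$. The cubic terms, including commutators, have two factors in $L^2L^\infty$ and one in $L^\infty L^2$, so they are $\la L^{-3/2}$ in $L^1L^2$. The energies $E_l\sim\|\pd\varphi^3\|_{H^l}$, $l\le30$, with $E_{-1}=0$, therefore satisfy
$$|E_l'|\ls(\|D\varphi^0\|_{L^\infty}+\|D\varphi^1\|_{L^\infty})E_l+\mu E_{l-1}+f,\qquad\|f\|_{L^1}\la L^{-3/4}.$$
By \eqref{Dphi} and induction on $l$ we get $E_l\la L^{-3/4}$. Then $\|\Box\varphi^3\|_{L^1H^{29}}\la L^{-3/4}$, and the Strichartz estimate closes the argument.
\end{proof}

At $t=-\lambda\tau=-(n-\frac12)L$ the wave $\varphi^0$ is negligible and rapidly decreasing in $|x|\ge N^3L$, by \eqref{point}. Let $\varphi$ be the solution whose data at this time are those of $\varphi^0$, cut off radially to $|x|\le2N^3L$. It is even in $x'$. By \eqref{mu} and \eqref{four},
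$$\|\phi[-\tau]\|_\X\la\lambda^s\epsilon L^{-1}\la L^{s-2}\ \text{ in (H)},\qquad \|\phi[-\tau]\|_\X\la\lambda^{s-3}\epsilon d\la L^{s-7/2}\ \text{ in (F)}.$$
Both tend to zero if $A$ is large.

At $t=0$ the wave $\varphi^0$ is negligible in $y\le z_0$, again by \eqref{point}. Let $\varphi'$ be the solution whose data are $\varphi[0]$ times a cutoff which equals $1$ for $y\le z_0/2$ and $0$ for $y\ge z_0$. Since $z_0=LN^{-2}$ and $\|\varphi^1(0)\|_{L^2}\la L^{1/4}$, Lemma \ref{back} applies to $\varphi'$ with $\varphi^0=0$. The speeds of propagation differ from $1$ by $\la L^{-1}$, so $\varphi'=\varphi$ for $-1\le t\le\lambda$, $y\le1$. With $\phi'=\varphi'(\lambda\,\cdot)$ we have proved (ii) and the part of (i) that concerns $\phi$.

\subsection{The wave fronts}

We return to the original variables and introduce
$$X=\lambda x',\qquad Y=-L\lambda y,\qquad Z=-N^Bz .$$
Note that $Z$ increases towards the past. We have $dt\,dx=\lambda^{-4}dZ\,dY\,dX$ and
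$$P_\phi=\lambda^2\big(2\pd_Z\pd_Y-\Delta_X+\V\pd_Y^2\big),\qquad\V=L^2\phi^2 .$$
For $|Y|\le N^3$ and $-N^B\le Z\le n$ we write
\begin{equation}\label{V}
\V=k(Z)W(X)^2+\E .
\end{equation}
Here $k(Z)=L^2\epsilon^2\ell(z_j-LZ)^2$ on the intervals $[j,j+2N^{-2}]$, $0\le j<n$, and $k=0$ elsewhere. By the choice of $\epsilon$, the integral of $k$ over each of these intervals is $N$, up to a negligible error.

In this region $\varphi$ differs from the trace of $\varphi^0$ on $y=0$ by $O(N^3L^{-1}\mu)+\varphi^1$, and each $Y$-derivative gains $L^{-1}$. So Lemma \ref{back} and the Cauchy--Schwarz inequality give
\begin{equation}\label{E}
\int\|\E\|_{C^{10}_{X,Y}}dZ\la L^{-1/4},\qquad \|\pd_Y\V\|_{L^2_ZL^\infty}\la L^{-1/2},\qquad |\pd_Z^l\pd_{X,Y}^{l'}\V|\la L^{l+1}.
\end{equation}

A wave front is a graph $Y=S(Z,X)$ carrying an amplitude $a(Z,X)$, where
\begin{equation}\label{HJ}
2S_Z+|\nabla S|^2=\V(Z,X,S),\qquad 2a_Z+2\nabla S\cdot\nabla a+a\Delta S=0 .
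\end{equation}
With $p=\nabla S$, the characteristics (rays) are given by
$$\dot X=p,\qquad\dot p=\tfrac12(\nabla_X\V+p\,\pd_Y\V),\qquad\dot Y=\tfrac12(|p|^2+\V).$$
If $q$ is the initial position of a ray and $a^0$ the initial amplitude, then $a=a^0(q)(\det\pd_qX)^{-1/2}$.

We start at $Z=0$ with $S=0$ and $a=b(X/w)$. For $Z\le0$ we have $\V=\E$. By \eqref{E} the solution exists for $-N^B\le Z\le0$ and all $X$, and $S$ and $X-q$ are $\la L^{-1/4}$ in $C^8$. We put $\Sigma=-S/(L\lambda)$ and divide $q$ by $\lambda$. This gives the functions in (iv).

\emph{Passage through one array.} For $c\in\Z^2$ let $Q_c=\{|X-c|_\infty\le\frac12-2\kappa\}$. Suppose that at $Z=j$ we are given a function $S^0$ on a cell $Q_c$ with
\begin{equation}\label{adm}
|c|+|\nabla S^0|\ls N,\qquad|S^0|\ls N^2,\qquad|\nabla^lS^0|\ls1\quad(2\le l\le10).
\end{equation}
While $k\neq0$, the rays from $Q_c$ move by $O(1/N)$ and so stay in the region \eqref{W}. Hence, on all of $[j,j+1]$,
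\begin{equation}\label{ray}
\ddot X=k(Z)(X-c)+\tfrac12(\nabla_X\E+p\,\pd_Y\E).
\end{equation}
Let $\theta_1,\theta_2$ solve $\ddot\theta_i=k\theta_i$ with data $(1,0)$ and $(0,1)$ at $Z=j$, and put $\theta=1+N(Z-j)$. Then
$$\theta_1=\theta\,(1+O(1/N)),\qquad\theta_2\ls\theta/N,\qquad\dot\theta_1\ls N,\qquad\dot\theta_2\ls1,$$
and $\dot\theta_1=N+O(1)$ for $Z\ge j+2N^{-2}$. For $\E=0$ the ray flow is explicit, with derivatives bounded by $N^C$. So \eqref{E} and variation of constants show that
$$X=c+\theta_1(q-c)+\theta_2\nabla S^0(q),\qquad p=\dot\theta_1(q-c)+\dot\theta_2\nabla S^0(q),$$
up to errors $O(1/N)$ in $C^9_q$.

In particular $\pd_qX=\theta(\mathrm{Id}+O(1/N))$, and the higher $q$-derivatives of $X$ are $O(\theta/N)$. Thus $q\mapsto X$ is injective on $Q_c$, no caustics occur, and \eqref{HJ} has a smooth solution on the image. It satisfies $|S|\ls N^2$, $|\nabla S|\ls N$ and
\begin{equation}\label{hess}
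|\nabla^lS|\ls N\theta^{1-l}\ \ (2\le l\le10),\qquad\nabla^2S=\frac{\mathrm{Id}}{Z-j}+O(1/N)\ \ \text{ if }Z-j\ge\tfrac14 .
\end{equation}
At $Z=j+1$, therefore, \eqref{adm} holds on every cell contained in the image. The constants grow with $j$, but $n$ does not depend on $N$.

\emph{Cutting.} Let $\chi_0$ equal $1$ for $|X|_\infty\le\frac12-4\kappa$ and $0$ for $|X|_\infty\ge\frac12-3\kappa$, with $|\nabla^l\chi_0|\ls\kappa^{-l}$. Put $\chi^*=\sum_c\chi_0(\cdot-c)$. During the step $[j,j+1]$ we multiply the amplitude by
$$1-\gamma_0(Z-j)\big(1-\chi^*(X(j+1,q))\big),$$
where $\gamma_0$ is smooth, $0$ near $0$ and $1$ near $1$. At $Z=j+1$ the amplitude then splits into $O(N^2)$ pieces, each supported in one cell. We continue each nonzero piece separately. Its cell lies in the image of $Q_c$, because the support of $a^0$ has distance at least $\kappa$ from $\pd Q_c$ and $\kappa N\gg1$.

The fronts present in $[j,j+1]$ are thus labelled by itineraries $\bc=(c_0,\dots,c_j)$. Every ray of such a front was in $Q_{c_i}$ at $Z=i$. Since $\V$ is even in $X$, the line $X=0$ is a ray. For $j\le J$ the amplitude at $Z=j$ is therefore supported in $|X|\le\frac17N^{j-J}$, and nothing has been cut. So $c_0=\dots=c_J=0$ as long as these indices occur, and the number of fronts is
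$$M_j=1\quad(j\le J),\qquad M_j\ls N^{2(j-J)}\quad(j\ge J).$$

Put $\bar a=N^{-j}\theta^{-1}$ in $[j,j+1]$ and $\bar a=1$ for $Z\le0$. By induction, the initial amplitudes satisfy $|\nabla^la^0|\ls N^{-j}\min(N^{j-J},\kappa)^{-l}$ for $l\le6$. Including the cutoff we obtain
\begin{equation}\label{amp}
|\nabla^la_\bc|\ls\bar a\,w^{-l}.
\end{equation}
The transport equation in \eqref{HJ} now holds up to $O(\bar a)$ on the \emph{bad} rays, those with $\chi^*(X(j+1,q))\ne1$, and exactly on all other rays. Bad rays meet the support only for $j\ge J$. Their initial points form a set of measure $O(\kappa)$ in each cell.

We define smooth functions
$$\psi^{(l)}=\sum_\bc a_\bc\,F^{(l)}(\omega(S_\bc-Y)),\qquad\psi=\nu^{-1}\psi^{(0)} .$$
For $z\ge0$ this is the form required in (iv).

\subsection{Overlaps}

Let $T_\bc=\{X\in\operatorname{supp}a_\bc,\ |Y-S_\bc|\le1/\omega\}$ and $\A=\bar a\sum_\bc1_{T_\bc}$. Let $\Omega$ be the set of points lying in at most one slab $T_\bc$. At fixed $Z$, the bounds on $M_j$ and on the supports give
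\begin{equation}\label{diag}
\bar a^2\sum_\bc|T_\bc|\ls w^2/\omega ,
\end{equation}
and the bad parts of the slabs contribute $O(\kappa w^2/\omega)$ to this sum.

Fix $Z\in[j,j+1]$ and two itineraries $\bc\ne\bc'$. Let $i>J$ be the last index at which they differ. We claim that
\begin{equation}\label{sep}
|S_\bc-S_{\bc'}|\ls1/\omega\quad\Longrightarrow\quad|\nabla S_\bc-\nabla S_{\bc'}|\gs\vartheta:=\kappa N^{i-j}.
\end{equation}
Follow the two rays through the given point $X$ towards smaller $Z$, and measure their distance by $\mathfrak d=|X-X'|+|p-p'|+N^{-2}|Y-Y'|$. In each of the steps $j,\dots,i+1$ both rays obey \eqref{ray} with the same $c$. The inverse of the fundamental matrix is $O(N)$, and $\dot Y-\dot Y'=O(N|p-p'|+k|X-X'|)$ up to terms controlled by \eqref{E}. So $\mathfrak d$ grows by a factor $O(N)$ per step. In step $i$ both rays are straight up to $O(1/N)$, except while $k\neq0$, and during that time they move by $O(1/N)$. At $Z=i$ they are in different cells, hence at least $4\kappa$ apart. Altogether
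$$\kappa\ls N^{j-i}\big(|\nabla S_\bc-\nabla S_{\bc'}|+1/\omega\big)+1/N .$$
Since $j-i\le J$, this proves \eqref{sep}.

The function $f=S_\bc-S_{\bc'}$ has Hessian $O(N)$, and the supports have diameter $O(N)$. Cover $\{|f|\le2/\omega\}\cap\operatorname{supp}a_\bc\cap\operatorname{supp}a_{\bc'}$ by $O(N^4\vartheta^{-2})$ squares whose side is a small multiple of $\vartheta/N$. They lie in the domains of both fronts. In each square one partial derivative of $f$ has size $\gs\vartheta$, so the set has measure $O(1/N\omega)$ there. Consequently
$$|T_\bc\cap T_{\bc'}|\ls N^3\omega^{-2}\vartheta^{-2}=N^{4+2(j-i)}\omega^{-2}.$$
There are at most $M_jM_i$ pairs with a given $i$. As $j\le2J$, we arrive at
\begin{equation}\label{off}
\int_{\Omega^c}\A^2\,dXdY\le2\bar a^2\sum_{\bc\ne\bc'}|T_\bc\cap T_{\bc'}|\ls N^{4+2j-4J}\omega^{-2}\le N^{4-B}\,w^2/\omega .
\end{equation}

We also need this on the slice $t=-\tau$, which is $Z=n-\frac12-Y/(2L^2)$. By \eqref{HJ} and \eqref{E}, $|\pd_Z^l\nabla^{l'}S|\la L^l$. So each $Y$-derivative of $S$ along the slice gains a factor $L^{-1}$. By the implicit function theorem, the level sets $Y-S=\text{const}$ in the slice are graphs $Y=\widetilde S(X)$ with
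\begin{equation}\label{tilde}
\|\widetilde S-S(n-\tfrac12,\cdot)-\text{const}\|_{C^8}\la L^{-1}.
\end{equation}
On the front itself $\nabla\widetilde S=p\,\big(1+(\V-|p|^2)/4L^2\big)^{-1}$. This expression is bi-Lipschitz in $p$, so \eqref{sep} holds for the functions $\widetilde S_\bc$, and the count is unchanged. In the original variables we have shown:

\begin{lemma}\label{overlap}
For fixed $Z\in[-1,n]$ we have $\|\A\|^2_{L^2_{X,Y}}\ls w^2/\omega$. If only the bad parts of the slabs are kept, the bound improves by a factor $\kappa$. At $t=-\tau$,
$$\|\A\|_{L^2_x}\ls\nu^{-1},\qquad\|1_{\Omega^c}\A\|_{L^2_x}\ls N^{2-B/2}\nu^{-1}.$$
\end{lemma}

For a single front, direct computation gives
\begin{multline*}
\lambda^{-2}P_\phi\big(aF(\omega(S-Y))\big)=\omega^2aF''\,\big(\V(Z,X,Y)-\V(Z,X,S)\big)\\
-\omega F'\,(2a_Z+2\nabla S\cdot\nabla a+a\Delta S)-F\Delta a .
\end{multline*}
The first term is $O(\omega\bar a\|\pd_Y\V\|_{L^\infty})$. The second is $O(\omega\bar a)$ and lives on bad rays. The third is $O(\omega\bar aN^{-B})$ by \eqref{amp}. With \eqref{E} and Lemma \ref{overlap} we obtain
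$$\|P_\phi\psi^{(0)}\|_{L^2(I\times\R^3)}\ls\kappa^{1/2}w\,\omega^{1/2}=N^{B/2-1/4}.$$
Since $|I|\ls N^{-B}$, this is the first estimate in (iii).

From $|\nabla S|\ls N$, $|S_Z|\la L$, \eqref{amp} and the transport equation we also get
\begin{equation}\label{der}
D\psi^{(l)}=\nu\psi^{(l+1)},\qquad|\nabla_{x'}\psi^{(l)}|+|\pd_z\psi^{(l)}|\la L^{-1}\nu\A .
\end{equation}
On the slice $t=0$ we have $|Z|\ls1/(L^2\omega)$ on the support. There $\omega|S|+|a-b(X/w)|\la L^{-1}$ by \eqref{E}. Together with \eqref{der} this gives the third estimate in (iii).

\subsection{The data}

Let $\Pi$ be convolution with a $C_0^\infty$-function of integral one at scale $(N\nu)^{-1}$. At $t=-\tau$ put
$$v_0=\nu^{-1}\Pi(1_\Omega\psi^{(0)}).$$
It is supported in $|x|\ls N^{-B}$. For $l\le3$, Lemma \ref{overlap} gives
$$\|\nabla^l\Pi(1_{\Omega^c}\psi^{(0)})\|_{L^2}\ls N^{l+2-B/2}\nu^{l-1}\le N^{-1}\nu^{l-1}.$$
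By \eqref{der}, $\nabla\psi^{(l)}=-\nu\psi^{(l+1)}e_3+O(L^{-1/2}\nu\A)$. Repeated use of this identity yields $\|\nabla^l\Pi\psi^{(0)}\|_{L^2}\ls\nu^{l-1}$ for $l\le3$, and also
$$\|\nabla(1-\Pi)\psi^{(0)}\|_{L^2}\ls N^{-1}\|\nabla\psi^{(1)}\|_{L^2}+L^{-1/2}\ls N^{-1}.$$
Thus $\|\nabla v_0\|_\nu\ls1$ and $\nu\|\nabla(v_0-\psi)\|_{L^2}\ls N^{-1}$. Since $\psi_t=-\pd_3\psi+\pd_z\psi$, the second estimate in (iii) follows from \eqref{der}. It remains to bound $(v_0,v_1)$ in $\X$.

\emph{The H\"older case.} Here $n=2J$, so $\bar a\sim N^{-2J}=\lambda^2/\nu$ at $t=-\tau$. On $\Omega$ at most one front is present. Hence $|v_0|\ls\lambda^2\nu^{-2}$, and
$$\|(v_0,v_1)\|_\X\ls(N\nu)^s\lambda^2\nu^{-2}.$$
As $s<2$, this tends to zero if $J$ is large.

\emph{The Fourier--Lebesgue case.} Here $n=J$, so there is one front and no cutting. At $t=-\tau$ its amplitude is supported in $|X|\le1$ and has $X$-derivatives $O(w)$. We use $X$ and $Y-S$ as coordinates on the slice. By the transport equation the amplitude, multiplied by the Jacobian, is still $O(w)$ in $C^4_X$. The Fourier transform of $\psi^{(0)}$ is then an integral over $|Y-S|\le1/\omega$ of expressions
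$$\frac1{L\lambda^3}\int\tilde a(X)\exp\Big(-\frac i\lambda\Big(\xi'\cdot X+\frac{\xi_3}L\widetilde S(X)\Big)\Big)dX,\qquad\|\tilde a\|_{C^4}\ls w,$$
with bounded coefficients. By \eqref{hess} and \eqref{tilde}, $\nabla^2\widetilde S=2\,\mathrm{Id}+o(1)$, and $\nabla\widetilde S$ and its derivatives are bounded. The $X$-integral is therefore $O(wL\lambda/|\xi|)$. This follows from two-dimensional stationary phase if $|\xi_3|\ge|\xi'|$, and from one integration by parts otherwise. Combining this with the trivial bound for $|\xi|\le1$, and using $w=\lambda\nu^{-1/2}$, we get
$$|\widehat{v_0}(\xi)|\ls L\,\nu^{-5/2}\langle\xi\rangle^{-1}\langle\xi/N\nu\rangle^{-4},\qquad\|(v_0,v_1)\|_\X\ls L\,\nu^{-5/2}(N\nu)^{s-1}.$$
As $s<\frac72$, this tends to zero if $J$ is large. The proof of Theorem \ref{key} is complete.

\end{document}
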